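\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newcommand{\BQ}{\mathbb Q}\newcommand{\BZ}{\mathbb Z}\newcommand{\BA}{\mathbb A}
\newcommand{\BP}{\mathbb P}\newcommand{\BX}{\mathbb X}\newcommand{\bK}{\mathbf K}
\newcommand{\CE}{\mathcal E}\newcommand{\CO}{\mathcal O}\newcommand{\CS}{\mathcal S}
\newcommand{\Sh}{\mathrm{Sh}}\newcommand{\Fl}{\mathrm{Fl}}\newcommand{\Ig}{\mathrm{Ig}}
\newcommand{\an}{\mathrm{an}}\newcommand{\ad}{\mathrm{ad}}\newcommand{\der}{\mathrm{der}}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Res}{Res}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

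\begin{document}
\title{On the Shimura varieties which admit a $p$-adic uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $(G,h)$ be a Shimura datum of abelian type such that $G^{\ad}$ is simple and anisotropic over $\BQ$. We write $G^{\ad}=\Res_{F/\BQ}G_0$, where $F$ is totally real and $G_0$ is absolutely simple. The Shimura varieties $\Sh_{\bK}(G,h)$ are projective. Cherednik \cite{Ch} found that certain Shimura curves of this kind are quotients of the $p$-adic half plane by discrete groups. We prove a converse in dimension at least two.

Let $p$ be a prime number, and fix embeddings of $\bar{\BQ}$ into $\mathbb C$ and into $\bar{\BQ}_p$. They attach to each real place of $F$ a prime of $F$ over $p$. We call a prime \emph{active} if it is attached to a place where $G_0$ is not compact. Let $C$ be the completion of $\bar{\BQ}_p$. By a \emph{component} we mean a connected component $X$ of $\Sh_{\bK}(G,h)_{\bar{\BQ}}$ for a neat level $\bK$. Its Berkovich space over $C$ is denoted by $X^{\an}$.

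\begin{definition}
A \emph{$p$-adic uniformization} of $X$ is an isomorphism $X^{\an}\cong\Gamma\backslash\Omega$. Here $\Omega$ is a connected $C$-analytic space, and $\Gamma$ is an infinite group, linear over a field of characteristic $0$, which acts freely and properly discontinuously on $\Omega$.
\end{definition}

We do not require that $\Omega$ is a period domain, that $\Gamma$ is arithmetic, or that the isomorphism respects Hecke operators.

The known uniformizations by Drinfeld's symmetric spaces are due to Cherednik, Drinfeld \cite{Dr}, Rapoport and Zink \cite[Ch.~6]{RZ}, Varshavsky \cite{V}, and Boutot and Zink \cite{BZ}. In all of them the set $B(G_{\BQ_p},\mu)$, which indexes the Newton strata, consists of the basic element alone. We then say that $(G,h)$ is of \emph{Drinfeld type}. Kottwitz \cite[6.11]{Ko2} made this condition explicit. It means that each active prime $\mathfrak p$ is attached to exactly one noncompact place, and that at $\mathfrak p$ the group and the cocharacter are those of Drinfeld's moduli problem. In particular $G_0\otimes F_{\mathfrak p}$ comes from a division algebra of invariant $\pm1/n$.

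The basic locus is now known to be uniformized by a local Shimura variety in great generality, cf.\ \cite{ShW}. Kottwitz's list says when this particular uniformization covers the whole variety. It does not exclude other pairs $(\Omega,\Gamma)$. For curves other pairs do occur, since any loop in the dual graph of the stable reduction gives one. Our main result is that they do not occur in higher dimension. We have to leave aside one case:
\begin{itemize}
\item[(E)] The symmetric domain is a ball of dimension $2$ or $3$, the group $G_0$ is anisotropic at the active prime, and $(G,h)$ is not of Drinfeld type.
\end{itemize}

\begin{theorem}\label{main}
Assume that $\Sh(G,h)$ has dimension at least $2$ and that we are not in case {\rm(E)}. Then some component has a $p$-adic uniformization if and only if $(G,h)$ is of Drinfeld type.
\end{theorem}

There is no condition on $p$, on the ramification of $G$, or on the level. In dimension at least $4$ the classification is complete.

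In real rank at least two, the proof starts from the superrigidity theorem of Margulis. For ball quotients this is not available. There we prove a stronger statement by a geometric method.

\begin{theorem}\label{ball}
Assume that the symmetric domain is a ball of dimension at least $2$, that $(G,h)$ is not of Drinfeld type, and that we are not in case {\rm(E)}. Then for every component $X$ the topological fundamental group $\pi_1(X^{\an})$ is finite.
\end{theorem}

This has a consequence in complex geometry.

\begin{corollary}\label{maps}
Let $X$ be a compact quotient of the ball of dimension at least $2$ by a neat congruence subgroup of the special unitary group of a hermitian form over a CM-field. Let $X'$ be a complex projective variety which, for some $p$ and some isomorphism $\mathbb C\cong C$, is the quotient of a product of Drinfeld spaces by a torsion free lattice. Then every holomorphic map $X\to X'$ is constant.
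\end{corollary}

For example, $X'$ may be Mumford's fake projective plane.

We do not know whether the theorems hold in case (E). Nor do we prove that $\pi_1(X^{\an})$ is finite in higher rank; there we only control its linear quotients.

We sketch the proof of Theorem \ref{ball}. For deep level no useful reduction of $X$ modulo $p$ is known. We pass instead to infinite level, where we have the Hodge--Tate period map $\pi\colon X_\infty\to\BP^{n-1}$. Its fibers over non-basic points are Igusa varieties. We show that they are connected and that coverings of $X^{\an}$ become trivial on them. Outside the Drinfeld case we find a line $Z\subset\BP^{n-1}$ which either contains no basic point, or contains exactly one non-basic point and has unipotent monodromy away from it. In both cases coverings become trivial on $\pi^{-1}(Z)$. Finally we approximate $\pi^{-1}(Z)$ by a complete intersection curve at finite level, and apply a Lefschetz theorem for infinite coverings.

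Several ingredients go back to earlier work. The approximation refines Scholze's construction of formal models from the period map \cite[II.1, IV.3]{Sch}. Our monodromy argument is that of Chai \cite{Chai}. The connected components of Igusa varieties were determined, under hypotheses at $p$, by Kret and Shin \cite{KS} and by van Hoften and Xiao \cite{HX}. We need groups which are not quasi-split at $p$, and we give a different argument. Our treatment of $p$-coverings of discs follows an idea of Raynaud \cite{Ray}. For Lefschetz theorems on Berkovich spaces with rational coefficients see \cite{Pa}.

The paper is organized as follows. In \S\ref{s:data} we fix the Shimura data and construct the line $Z$. In \S\ref{s:HT} we approximate the period map at finite level, and in \S\ref{s:Ig} we study its fibers. Theorem \ref{ball} is proved in \S\ref{s:ball}, and Theorem \ref{main} in \S\ref{s:unif}. The last section is an appendix on coverings. It does not depend on the others and contains the Lefschetz theorem.

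\section{The Shimura data}\label{s:data}

In this section we recall the Newton stratification of the flag variety. For ball quotients we then find a line in special position with respect to it.

The letter $C'$ will denote a complete algebraically closed extension of $C$, and $k$, $k'$ the residue fields of $C$, $C'$.

Let $(G,h)$ be of Hodge type, with symplectic representation $(V,\psi)$. Let $\Fl$ be the flag variety over $C$ of subspaces $W\subset V\otimes C$ of the type of the Hodge--Tate filtration. It is a closed subvariety of the Lagrangian Grassmannian, of the same dimension $d$ as the Shimura variety. We use the same letter for its Berkovich space. A point $x=W\in\Fl(C')$ defines a modification
\[
0\to V\otimes\CO\to\CE_x\to i_{\infty*}W\to0
\]
on the Fargues--Fontaine curve. The bundle $\CE_x$ has a $G$-structure and therefore a class $b(x)\in B(G_{\BQ_p},\mu)$; this fixes our sign convention for $\mu$. Every class occurs, and the basic points form a dense open subset of $\Fl$, cf.\ \cite[\S3.5, \S4.2]{CS}, \cite{Ra}. Hence Drinfeld type means that all points of $\Fl$ are basic. The condition depends only on the adjoint datum.

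\begin{lemma}\label{polygon}
If the Harder--Narasimhan polygon of $\CE_x$ does not depend on $x$, then $(G,h)$ is of Drinfeld type.
\end{lemma}

\begin{proof}
The Newton point of $b(x)$ is $\nu_0+\nu'$, where $\nu_0$ is the basic Newton point, which is central, and $\nu'$ factors through $G^{\der}$. The two summands are orthogonal for the trace form of $V$. So the sum of the squares of the slopes is larger than at a basic point, unless $\nu'=0$.
\end{proof}

Now assume that the symmetric domain is a ball of dimension $d=n-1\ge2$. Then the adjoint datum comes from a PEL-datum of the following kind. We have a CM-field $K/F$, a central simple $K$-algebra $B$ of degree $n$ with a positive involution, and an alternating form $\psi$ on $V=B$. The group $G$ consists of the $B$-linear similitudes with multiplier in $\mathbb G_m$. The signature is $(1,n-1)$ at one pair of embeddings $\varphi_0,\bar\varphi_0$ of $K$ and is definite at the others. The group $G^{\der}$ is simply connected, and $\Fl=\BP^{n-1}$. We refer to this as the \emph{ball case}.

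In the ball case $\CE_x$ is the sum of its components $\CE_{x,\mathfrak q}$ for the primes $\mathfrak q\mid p$ of $K$. The point $x$ is basic if and only if all of them are semistable. There is one active prime $\mathfrak p$. For $\mathfrak q\nmid\mathfrak p$ the bundle $\CE_{x,\mathfrak q}$ is semistable and independent of $x$.

Let $J$ be the automorphism group of the basic $G$-bundle. Over the basic locus, the isomorphisms of this bundle with $\CE_x$ form a pro-\'etale $J$-torsor $\mathcal P$.

\begin{proposition}\label{line}
In the ball case, assume that $(G,h)$ is not of Drinfeld type and that we are not in case {\rm(E)}. Then there is a line $Z\subset\BP^{n-1}$ over $C$ with one of the following properties.
\begin{enumerate}
\item[(a)] No point of $Z$ is basic.
\item[(b)] There is exactly one non-basic point $x\in Z$, and it is rational over $C$. Over $Z\setminus\{x\}$ the torsor $\mathcal P$ reduces to the unipotent radical of a parabolic subgroup of $J$.
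\end{enumerate}
\end{proposition}

\begin{proof}
Assume first that $\mathfrak p$ splits in $K$. We apply Morita equivalence, dualize if necessary, and twist by a line bundle. Then $\Fl$ classifies the subsheaves $\CE\subset\CE_0$ of colength one at $\infty$, where $\CE_0$ is a fixed semistable bundle of rank $n$ and degree $a$ on the curve for $F_{\mathfrak p}$, with $1\le a\le n$. A point is basic if and only if $\CE$ is semistable. If $a=1$, every $\CE$ is semistable. Hence $a\ge2$.

We claim that there are integers $e,r$ with
\begin{equation}\label{fraction}
\frac{a-1}{n}<\frac er\le\frac an,\qquad 1\le r\le n-2 .
\end{equation}
If $2a\le n$, take $(e,r)=(a-1,n-2)$. If $2a>n+2$, take $(a-2,n-2)$. If $2a=n+1$ and $n\ge5$, take $(1,2)$. If $2a=n+2$ and $n\ge6$, take $((n-2)/2,n-3)$. There remain $(n,a)=(3,2)$ and $(4,3)$. For these $\CE_0$ is stable, so $G_0$ is anisotropic at $\mathfrak p$, which is case (E).

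By \eqref{fraction} there is a nonzero map $\CO(e/r)\to\CE_0$. Its image in the fiber at $\infty$ has dimension at most $n-2$. So the subsheaves $\CE$ through which it factors form a linear space of positive dimension. None of them is semistable, because their slope is $(a-1)/n<e/r$. This gives (a).

Now assume that $\mathfrak p$ does not split. By Morita equivalence we may replace $V_{\mathfrak p}$ by a hermitian space $V'$ of dimension $n$ over $K_{\mathfrak p}$. A point of $\Fl$ is a family of subspaces $W_\varphi\subset V'_\varphi$, indexed by the embeddings of $K_{\mathfrak p}$. Here $W_{\varphi_0}$ is a line and $W_{\bar\varphi_0}$ is its orthogonal. For each other pair $\varphi,\bar\varphi$, one subspace is zero and the other is the whole space. The associated bundle $\CE'$ has slope $1/2$. A $K_{\mathfrak p}$-subspace $U\subset V'$ generates a subbundle of rank $\dim_{\BQ_p}U$ and degree $\sum_\varphi\dim(W_\varphi\cap U_\varphi)$.

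Since $n\ge3$, there is an isotropic line $U\subset V'$. At the point $x$ given by $W_{\varphi_0}=U_{\varphi_0}$, it generates a subbundle of slope $>1/2$. Hence $x$ is not basic. Let $Z$ be a line through $x$ in $\BP((U^\perp)_{\varphi_0})$. On $Z\setminus\{x\}$ the image of $W_{\varphi_0}$ in $(U^\perp/U)_{\varphi_0}$ is constant. Therefore the flag $U\subset U^\perp\subset V'$ induces there a filtration of $\CE'$ whose graded pieces are constant and have slope $1/2$. The two outer pieces are semistable.

If the middle piece is not semistable, then neither is $\CE'$, and (a) holds. Otherwise $Z\setminus\{x\}$ is basic. Families of semistable bundles of a fixed slope are equivalent to pro-\'etale local systems. So the filtration reduces $\mathcal P$ to a parabolic subgroup, and the constancy of the graded pieces reduces it to the unipotent radical.
\end{proof}

\section{The period map and a reduction modulo $p$}\label{s:HT}

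Let $(G,h)$ be of Hodge type, with projective Shimura varieties. We fix a compatible system of components $X_{\bK}$ and set
\[
X_\infty=\varprojlim\nolimits_{\bK}X_{\bK}^{\an}.
\]
The limit is taken over all levels, including those prime to $p$. It is a compact Hausdorff space. Let $\pi\colon X_\infty\to\Fl$ be the Hodge--Tate period map.

We call an affinoid domain $D\subset\Fl$ \emph{good} if it is a rational subdomain of the intersection of $\Fl$ with a $\mathrm{GSp}(V)(\BQ_p)$-translate of a standard affinoid of the Lagrangian Grassmannian. Every point has a basis of good neighbourhoods. We use the following facts from \cite[Thm.~IV.1.1]{Sch}, comp.\ \cite[\S2.1]{CS}.
\begin{itemize}
\item[(HT1)] If $D$ is good and $\bK$ is small, then $\pi^{-1}(D)$ is the preimage of an affinoid $D_{\bK}\subset X_{\bK}^{\an}$. The pullback of a function on $D$ is a uniform limit of functions on the $D_{\bK}$.
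\item[(HT2)] The pullback to infinite level of the ample Hodge line bundle $\omega$ is the pullback by $\pi$ of the Pl\"ucker line bundle.
\end{itemize}
Moreover, the period map is invariant under the Hecke operators prime to $p$.

\begin{lemma}\label{open}
Let $D$ be a rational subdomain of a good domain $D'$, and assume that $D$ lies in the interior of $D'$. If $U\subset\pi^{-1}(D)$ is open and closed, then $\pi(U)$ is a union of connected components of $D$. In particular $\pi$ is surjective.
\end{lemma}

\begin{proof}
We may assume that $D$ is connected and that $U\ne\emptyset$. A smooth affinoid is a retract of a neighbourhood in a polydisc. Hence, by (HT1), the map $\pi$ is on $\pi^{-1}(D')$ a uniform limit of morphisms $f\colon D'_{\bK}\to D'$. If $f$ is close to $\pi$ and $\bK$ is small, then $f^{-1}(D)=D_{\bK}$, and $U$ is the preimage of an open and closed subset $U_{\bK}\subset D_{\bK}$.

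The domain $D_{\bK}$ lies in the interior of $D'_{\bK}$ in the proper space $X_{\bK}^{\an}$. Therefore $f\colon D_{\bK}\to D$ has no boundary, and so it is finite. Since both spaces are smooth of dimension $d$, we have $f(U_{\bK})=D$. Letting $f$ tend to $\pi$, we see that the closed set $\pi(U)$ contains $D(C)$. Hence it equals $D$.

It follows that the image of $\pi$ is open. It is also closed, and $\Fl$ is connected.
\end{proof}

\begin{proposition}\label{curve}
Assume that $\Fl=\BP^d$. Let $Z$ be a line over $C$ and let $U$ be a neighbourhood of $Z$. For every sufficiently small $\bK$ there is a chain
\[
X_{\bK}=H_d\supset H_{d-1}\supset\dots\supset H_1
\]
of smooth hyperplane sections, for some projective embedding, such that the preimage of $H_1^{\an}$ in $X_\infty$ lies in $\pi^{-1}(U)$.
\end{proposition}

\begin{proof}
We choose coordinates $u_0,\dots,u_d$ such that $Z$ is given by $u_2=\dots=u_d=0$. After multiplying $u_2,\dots,u_d$ by a large constant, $U$ contains the set
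\begin{equation}\label{tube}
\{\,|u_i|<\max\nolimits_j|u_j|\ \text{ for } i=2,\dots,d\,\}.
\end{equation}
By (HT2) there is $m>0$ such that the $t_i=\pi^*u_i^m$ are sections of $\omega$.

We cover $\BP^d$ by finitely many good domains $D_\alpha$, on each of which one coordinate $u_{j(\alpha)}$ has maximal absolute value. For small $\bK$ there are by (HT1) sections $t_{\alpha,i}$ of $\omega$ on $D_{\alpha,\bK}$ with
\[
|t_{\alpha,i}-t_i|\le|p|\,|t_{j(\alpha)}|.
\]
We may take these domains and sections to be defined over a finite extension $L$ of $\BQ_p$. Let $\mathcal X$ be a normal projective flat model of $X_{\bK}$ over $O_L$ such that each $D_{\alpha,\bK}$ comes from an open subset of the special fiber.

The quotients $t_{\alpha,j(\alpha)}/t_{\beta,j(\beta)}$ have absolute value $1$. Hence the $t_{\alpha,j(\alpha)}$ generate a line bundle $\mathcal L$ on $\mathcal X$ which extends $\omega$. On the special fiber, the $t_{\alpha,i}$ glue to global sections $\bar t_0,\dots,\bar t_d$ which generate $\mathcal L$.

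By Witaszek \cite[Thm.~1.2]{W}, a nef line bundle on a projective $O_L$-scheme is semiample if it is semiample on the generic fiber and on its exceptional locus. Our $\mathcal L$ is ample on the generic fiber. So its exceptional locus lies in the special fiber, where it is globally generated. Thus $\mathcal L$ is semiample. We obtain a morphism $\mathcal X\to\mathcal X'$ with geometrically connected fibers, which is an isomorphism on generic fibers, such that a power of $\mathcal L$ comes from an ample bundle on $\mathcal X'$.

In the Stein factorization of the map of special fibers, the finite part is a universal homeomorphism. Hence suitable powers of the $\bar t_i$ descend to the special fiber of $\mathcal X'$. By Serre vanishing, higher powers $\bar t_i^{\,M}$ lift to sections $s_i$ of a very ample bundle on $\mathcal X'$. The possible lifts are Zariski dense in the space of sections on $X_{\bK}$. By Bertini we may therefore assume that $s_d,\dots,s_2$ cut out a chain of smooth subvarieties. Finally, $\bar t_2,\dots,\bar t_d$ vanish at the specialization of any point of $H_1^{\an}$. So the points of $X_\infty$ above it are mapped into \eqref{tube}.
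\end{proof}

\section{The Igusa varieties}\label{s:Ig}

In this section we are in the ball case. We study the fibers $X_x=\pi^{-1}(x)$ for $x\in\Fl$.

We choose a self-dual lattice in $V\otimes\BQ_p$, and an order $O_B$ which preserves it and is stable under the involution. Let $\mathcal A_{\bK^p}$ be the moduli scheme over $\BZ_p$ of abelian schemes with $O_B$-action, polarization prime to $p$, and $\bK^p$-level structure. In characteristic $0$ we also impose our signature and a level structure at $p$. The resulting moduli scheme is a union of $|\ker^1(\BQ,G)|$ copies of the Shimura variety \cite[\S8]{Ko1}. Let $\Sh_\infty\supset X_\infty$ be the limit of its Berkovich spaces. The abelian varieties have potentially good reduction, cf.\ \cite{MP}.

By \cite[Thm.~B]{SW}, a point $x\in\Fl(C')$ defines a $p$-divisible group over $O_{C'}$ with $O_B$-action and polarization. Let $\BX$ be its special fiber. The points of $\mathcal A_{\bK^p}\otimes k'$ whose $p$-divisible group, with these structures, is geometrically isomorphic to $\BX$ form a locally closed subset $\mathcal C$. This is Oort's leaf \cite{Oo}. It is smooth, because its complete local rings at closed points are isomorphic by the theorem of Serre and Tate.

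The Igusa variety $\Ig$ classifies in addition a full level structure prime to $p$ and an isomorphism of the $p$-divisible group with $\BX$. It is a torsor under the profinite group $\Aut(\BX)\times\bK^p$ over the perfection of $\mathcal C$. We use the following description of the period map.
\begin{itemize}
\item[(Ig1)] The geometric fiber of $\Sh_\infty$ over $x$ is the Berkovich generic fiber of the canonical lift of the perfect scheme $\Ig$ to $O_{C'}$. This is compatible with $G(\BA_f^p)$ and with specialization to $\mathcal C$.
\item[(Ig2)] Over the basic locus, $\Sh_\infty$ is the fibration associated to the $J$-torsor $\mathcal P$ and the profinite $J$-set $\Ig$.
\end{itemize}
For unramified data this is proved in \cite[\S4.3, \S4.4]{CS}, by means of Serre--Tate theory and \cite{SW}. For arbitrary $p$ it is contained in the fiber product theorem of \cite{DHKZ}.

We fix a prime $\ell\ne p$ which is totally split in $K$, such that $B$ splits over $\ell$ and $\bK^p=\bK_\ell\bK^{p,\ell}$. We set $H=G^{\der}(\BQ_\ell)$. This is a product of groups $\mathrm{SL}_n(\BQ_\ell)$. By strong approximation it preserves $X_\infty$.

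\begin{lemma}\label{nonbasic}
If $x$ is not basic, then $H$ preserves each connected component of $\Ig$.
\end{lemma}

\begin{proof}
Let $\Ig^0$ be a component, lying over the component $\mathcal C^0$ of $\mathcal C$. Let $S$ be its stabilizer in $\Aut(\BX)\times G(\BQ_\ell)\times\bK^{p,\ell}$. Since $\mathcal C$ has finitely many components, the projection $S_\ell\subset G(\BQ_\ell)$ is closed and cocompact. The group $M=S\cap(\Aut(\BX)\times\bK^p)$ is the monodromy group of $\mathcal C^0$, and its projection is $M_\ell=S_\ell\cap\bK_\ell$.

The identity component $\mathbf M$ of the Zariski closure of $M_\ell$ is semisimple \cite[3.4.13]{De}. Its normalizer in $G_{\BQ_\ell}$ is therefore reductive. This normalizer contains the cocompact group $S_\ell$, and hence a Borel subgroup. It follows that $\mathbf M$ is normal.

Suppose that $\mathbf M\neq G^{\der}_{\BQ_\ell}$. Then over a finite covering of $\mathcal C^0$ the $w$-adic Tate module of the universal abelian scheme $A$ is constant, for some prime $w\mid\ell$ of $K$. By the theorem of Lang and N\'eron, the invariants in $V_\ell(A)$ are the Tate module of the $k'$-trace $A_0$ of the generic fiber. The field $K$ acts on $A_0$ up to isogeny, so $V_\ell(A_0)$ is free over $K\otimes\BQ_\ell$. Hence $V_\ell(A_0)=V_\ell(A)$, and $M_\ell$ is finite. Then $S_\ell$ is a lattice, and by Borel density its Zariski closure contains $G^{\der}_{\BQ_\ell}$.

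An element $g\in S$ gives a $B$-linear quasi-isogeny between $A$ and $g^*A$ over $\Ig^0$. This induces a quasi-isogeny of the constant variety $A_0$, whose action on $V_\ell(A_0)$ is given by $g_\ell$. Consequently $R=\End_B^0(A_0)$ satisfies $R\otimes\BQ_\ell=\End_B(V\otimes\BQ_\ell)$. So the central simple $K$-algebra $B\otimes_KR$ of degree $n^2$ acts on $A_0$. Each $\mathfrak q$-component of the isocrystal of $A_0$ has rank $n^2$ over $K_{\mathfrak q}\otimes W(k')$. It has therefore no proper subisocrystal stable under this algebra, and is isoclinic. This contradicts our assumption on $x$.

Thus $M_\ell$ contains an open subgroup of $H$. Let $P$ be an $\ell$-Sylow subgroup of $M$. Its projections to $\Aut(\BX)$ and to the groups $G(\BQ_q)$, $q\neq p,\ell$, are finite $\ell$-groups with faithful representations of bounded dimension in characteristic $0$. So they are solvable of bounded length. A suitable term of the closed derived series of $P$ is therefore an open subgroup of $H$. Hence $S\cap H$ is open in $H$.

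The image of $S_\ell$ in $G^{\ad}(\BQ_\ell)$ is open and cocompact. It has finite index, and so it contains the image of $H$. Therefore $S\cap H$ is normal in $H$. We conclude that $S\cap H=H$.
\end{proof}

\begin{lemma}\label{basic}
If $y\in\Fl(C)$ is basic, then every orbit of $H$ in $X_y$ is dense.
\end{lemma}

\begin{proof}
We use the classification of basic isogeny classes, comp.\ \cite[6.28--6.30]{RZ}. The fiber of $\Sh_\infty$ over $y$ is $\Ig(k)$. It classifies polarized abelian varieties with $B$-action up to isogeny, with a level structure prime to $p$ and a quasi-isogeny of the $p$-divisible group to $\BX$.

A power of the Frobenius of such a variety lies in $K$, and it is determined up to roots of unity by $\BX$. By Tate's theorem any two of these varieties are $B$-isogenous. The automorphism group $I$ of one of them is an inner form of $G$, compact modulo center over $\mathbb R$, with $I(\BA_f)=J\times G(\BA_f^p)$. The polarized isogeny classes inject into $\ker^1(\BQ,I)$. Hence $\Ig(k)$ is a union of at most $|\ker^1(\BQ,I)|$ sets of the form $I(\BQ)\backslash I(\BA_f)$.

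Let $T=G/G^{\der}=I/I^{\der}$. Then $\ker^1(\BQ,I)=\ker^1(\BQ,T)=\ker^1(\BQ,G)$, cf.\ \cite[\S7]{Ko1}; we call its order $c$. We set $\mathcal T=T(\BQ)^+\backslash T(\BA_f)$. By strong approximation, the closures of the $H$-orbits in $\Ig(k)$ are the $I^{\der}(\BA_f)$-orbits. They form a set $\Sigma$ which is a union of at most $c$ copies of $\mathcal T$. On the other hand, $\pi_0(\Sh_\infty)$ is a union of exactly $c$ copies of $\mathcal T$.

The map $\Sigma\to\pi_0(\Sh_\infty)$ is surjective by Lemma \ref{open}. It is continuous and $G(\BA_f^p)$-equivariant. So it is equivariant for the closure $\mathcal T'$ of the image of $T(\BA_f^p)$ in $\mathcal T$. The group $\mathcal T'$ acts freely on both sides. It has finite index in $\mathcal T$, because the closure of $T(\BQ)^+$ has finite index in $T(\BQ_p)$. Counting $\mathcal T'$-orbits, we see that the map is bijective. Thus $X_y$ is a single element of $\Sigma$.
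\end{proof}

\begin{proposition}\label{fiber}
Let $x$ be a non-basic point of the Berkovich space $\Fl$. Then $X_x$ is connected, and every Galois covering of any $X_{\bK}^{\an}$ has a section over $X_x$.
\end{proposition}

\begin{proof}
Let $f$ be a locally constant function on $X_x$. It extends to $\pi^{-1}(D)$ for a compact neighbourhood $D$ of $x$. By (Ig1) and Lemma \ref{nonbasic}, $f$ is $H$-invariant on $X_x$. Let $H_0$ be a compact symmetric set of generators of $H$. The points $z\in\pi^{-1}(D)$ with $f(gz)\neq f(z)$ for some $g\in H_0$ form a compact set disjoint from $X_x$. After shrinking $D$, we may therefore assume that $f$ is $H$-invariant, and that $D$ is connected and as in Lemma \ref{open}. By that lemma, each nonempty level set of $f$ maps onto $D$. But $D$ contains a basic point $y\in\Fl(C)$, and $f$ is constant on $X_y$ by Lemma \ref{basic}. Hence $f$ is constant, and $X_x$ is connected.

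Let $C'$ be the completed algebraic closure of the completed residue field of $x$. Then $X_x$ is the quotient of the geometric fiber by the Galois group. Since it is connected, it is the quotient of one connected component $X'$ of the geometric fiber by its stabilizer $\Gamma'$.

By (Ig1) and tilting, $X'$ is homeomorphic to a projective limit of generic fibers of smooth connected formal schemes $\mathcal C_i\hat\otimes_{k'}O_{C'^\flat}$, where the $\mathcal C_i$ are finite \'etale over $\mathcal C$. These generic fibers are contractible \cite[\S5]{Be}. So a given covering has a section $s$ over $X'$.

Exactly one point of $X'$ specializes to a generic point of $\mathcal C$. This point is fixed by $\Gamma'$. The conjugates of $s$ under $\Gamma'$ agree at this point, and hence everywhere on $X'$. Therefore $s$ descends to $X_x$.
\end{proof}

\section{The fundamental group of ball quotients}\label{s:ball}

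We keep the hypotheses of Proposition \ref{line}, and let $Z$ be the line constructed there.

\begin{proposition}\label{section}
Every Galois covering $Y$ of $X_{\bK}^{\an}$ has a section over $\pi^{-1}(Z)$.
\end{proposition}

\begin{proof}
Assume that $Z$ has property (a). The map $\pi^{-1}(Z)\to Z$ is a surjection of compact Hausdorff spaces. By Proposition \ref{fiber}, its fibers are connected and $Y$ is trivial on them. So $Y$ is trivial over the preimages of small open subsets of $Z$, and the transition functions are constant on the fibers. Hence $Y$ comes from a covering of $Z$. The Berkovich projective line is contractible, so this covering is trivial.

Assume that $Z$ has property (b). By Proposition \ref{fiber}, $Y$ has a section $s$ over the preimage of a neighbourhood of $x$. We choose a closed disc $D\subset Z\setminus\{x\}$, with Gauss point $\xi$, which is so large that this neighbourhood contains $D^-=(Z\setminus D)\cup\{\xi\}$. The closed sets $D$ and $D^-$ cover $Z$ and meet only in $\xi$. It suffices to extend the restriction of $s$ to $X_\xi$ over $\pi^{-1}(D)$.

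A unipotent $p$-adic group is an increasing union of open pro-$p$ subgroups. Since $D$ is quasi-compact, $\mathcal P$ reduces over $D$ to one of them. By (Ig2), $\pi^{-1}(D)$ is then a projective limit of finite \'etale coverings $D_i\to D$ whose monodromy groups are $p$-groups. For large $i$, the covering $Y$ comes from $D_i$, and $s|X_\xi$ comes from the fiber of $D_i$ over $\xi$. By Lemma \ref{disc}, each connected component of $D_i$ is simply connected and has exactly one point over $\xi$. So the section extends.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ball}]
The derived group of the PEL-datum of \S\ref{s:data} is simply connected. Hence $X$ has a finite \'etale covering by a component for this datum. By \eqref{index} we may assume that $X=X_{\bK_0}$ is such a component.

Let $Y$ be the universal covering of $X^{\an}$. By Proposition \ref{section} it has a section over $\pi^{-1}(U)$, for some compact neighbourhood $U$ of $Z$. For small $\bK$, this section comes from the image of $\pi^{-1}(U)$ in $X_{\bK}^{\an}$. By Proposition \ref{curve} we may assume that this image contains the curve $H_1^{\an}$. We apply Proposition \ref{lefschetz} successively to $H_1\subset H_2\subset\dots\subset H_d$, and find that $Y$ is trivial over $X_{\bK}^{\an}$. So the map $\pi_1(X_{\bK}^{\an})\to\pi_1(X^{\an})$ is trivial. Its image has finite index by \eqref{index}.
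\end{proof}

\begin{proof}[Proof of Corollary \ref{maps}]
A hermitian form in at least three variables is isotropic at all finite places. So we are neither in the Drinfeld case nor in case (E), and $\pi_1(X^{\an})$ is finite. A holomorphic map $X\to X'$ is algebraic. Over $C$ it lifts to a map from a finite covering of $X$ to a product of Drinfeld spaces. These spaces are Stein, so the map is constant.
\end{proof}

\section{The $p$-adic uniformization of Shimura varieties}\label{s:unif}

We now treat higher rank and complete the proof of the main theorem.

\begin{proposition}\label{higher}
Let $(G,h)$ be as in the Introduction, of Hodge type, and assume that $G^{\ad}$ has real rank at least $2$. Let $X$ be a connected finite \'etale covering of a component. If $\pi_1(X^{\an})$ has a representation with infinite image over a field of characteristic $0$, then $(G,h)$ is of Drinfeld type.
\end{proposition}

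\begin{proof}
By \eqref{index}, the hypothesis passes to finite \'etale coverings of $X$. So we may assume that $X$ covers a component $X_{\bK}$, where $\bK_p$ is the stabilizer of a self-dual lattice and $\bK^p$ is small.

\emph{Step 1: the monodromy at points is finite.}
The image of the representation is finitely generated. By the embedding theorem of Cassels, it embeds in $\mathrm{GL}_r(\BZ_\ell)$ for infinitely many primes $\ell$. We choose such an $\ell\ne p$ for which $G$ is quasi-split at $\ell$ and $\bK^p=\bK_\ell\bK^{p,\ell}$. We obtain a continuous homomorphism $\rho\colon\pi_1^{\text{\'et}}(X)\to\mathrm{GL}_r(\BZ_\ell)$ with infinite image. It is trivial on the decomposition groups of all points of $X^{\an}$.

The group $\pi_1^{\text{\'et}}(X)$ is the profinite completion of an irreducible arithmetic lattice of higher rank. By superrigidity \cite[Ch.~VIII, Thm.~B]{Ma}, $\rho$ agrees on a subgroup of finite index with an algebraic representation of the simply connected cover of $G^{\ad}_{\BQ_\ell}$. This representation is nontrivial on the factor belonging to some prime $\lambda\mid\ell$ of $F$. Hence every decomposition group has finite image under the monodromy map $\pi_1^{\text{\'et}}(X_{\bK})\to G_0(F_\lambda)$.

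Let $\CS_{\bK}$ be the normalization of the Siegel moduli scheme over $\BZ_p$ in the Shimura variety. It is projective \cite{MP} and carries an abelian scheme $A$. The limit $\CS_\infty$ over the levels prime to $p$ is a $\bK^p$-torsor over $\CS_{\bK}$, and $G(\BA_f^p)$ acts on it. We set
\[
\bK'=\ker\big(\bK^p\to G_0(F_\lambda)\big),\qquad \CS'=\CS_\infty/\bK'.
\]
Let $\bar X\subset\CS_{\bK}\otimes k$ be the specialization of $X_{\bK}$. It is a connected union of irreducible components. Each of its generic points is the specialization of a point of $X^{\an}_{\bK}$. By what we have shown, the irreducible components of $\CS'\otimes k$ over $\bar X$ are finite over $\bar X$. So they are projective varieties.

\emph{Step 2: a point with many endomorphisms.}
We call $x\in\CS_\infty(k)$ \emph{full} if the unit group of $\End^0(A_x)$ contains an almost $\BQ$-simple algebraic subgroup $I$ which the level structure identifies with $G^{\der}$ over $\BA_f^p$. This depends only on the image of $x$ in $\CS_{\bK}$.

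There is a full point on $\bar X$. Indeed, take a special point of $X_{\bK}$ whose maximal torus $T$ is anisotropic modulo the center over $\BQ_p$, and let $x$ be its reduction. A power of the Frobenius of $A_x$ lies in $T(\BQ)$. Its image in $G^{\ad}$ generates a bounded subgroup at every place, so a further power is central. By Tate's theorem with tensors \cite[Thm.~6.4.1]{KMS}, the group $I_x$ of self-quasi-isogenies preserving the tensors becomes the centralizer of Frobenius, that is $G$, over every $\BQ_q$ with $q\ne p$. It contains $T$, and has the same roots with respect to $T$ as $G$. Hence $I=I_x^{\der}$ is almost $\BQ$-simple.

\emph{Step 3: propagation.}
Let $x$ be full, and let $\tilde V$ be an irreducible component of $\CS_\infty\otimes k$ through $x$ which lies over a component $\bar V$ of $\bar X$. We show that all $k$-points of $\tilde V$ are full, and that the Newton polygon of $A$ is constant on $\bar V$.

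Let $\tilde I$ and $\tilde G_0$ be the simply connected covers. Let $\Lambda\subset\tilde I(\BQ)$ consist of the elements which induce automorphisms of $A_x[p^\infty]$, and whose image in $G(\BA_f^p)$ lies in the product of $\bK'$ and the image of $\tilde G_0(F_\lambda)$. Since $I(\mathbb R)$ is compact, $\Lambda$ is a cocompact arithmetic lattice in the noncompact group $\tilde G_0(F_\lambda)$. It is finitely generated. It is infinite and commensurated by $\tilde I(\BQ)$, so it is Zariski dense in $\tilde I$. These properties persist if we replace $\Lambda$ by a subgroup of finite index, which we now do several times.

The group $\Lambda$ acts on $\CS_\infty$ and on $\CS'$ by Hecke operators. It fixes the image of $x$ in the Siegel tower. Only finitely many points of $\CS_\infty$ have this image, and only finitely many irreducible components pass through $x$. So we may assume that $\Lambda$ fixes $x$ and preserves $\tilde V$.

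Then $\Lambda$ acts on the image $V'\subset\CS'$ of $\tilde V$. This is a projective variety, and $\Lambda$ preserves its ample Hodge line bundle. A finitely generated linear group over $k=\bar{\mathbb F}_p$ is finite. So we may assume that $\Lambda$ acts trivially on $V'$. Each element of $\Lambda$ then acts on $\tilde V$ as an element of $\bK'$. Since it fixes $x$, it acts trivially.

Therefore the elements of $\Lambda$ extend to quasi-isogenies of $A$ over $\tilde V$. By Zariski density, $I$ lies in the unit group of $\End^0(A_{\tilde V})$. So all $k$-points of $\tilde V$ are full.

Moreover, an open subgroup of the $\ell$-adic monodromy group of $A$ at the generic point of $\bar V$ commutes with $G^{\der}$, and hence is abelian. By \cite[3.4.13]{De} the monodromy group is finite. By the theorem of Lang and N\'eron, $A$ is isogenous to a constant abelian scheme over a finite normal covering of $\bar V$. So its Newton polygon is constant on $\bar V$.

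\emph{Step 4: conclusion.}
Since $\bar X$ is connected, Steps 2 and 3 show that the Newton polygon of $A$ is constant on $\bar X$. For $z\in X_\infty$, the polygon of $\CE_{\pi(z)}$ is the Newton polygon at the specialization of $z$. By Lemma \ref{open} the map $\pi$ is surjective. Now Lemma \ref{polygon} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For data of Drinfeld type, the components of sufficiently small level are finite \'etale over quotients of products of Drinfeld spaces by torsion free lattices. This is the known direction, cf.\ \cite[Ch.~6]{RZ}, \cite{V}, \cite{ShW}.

Conversely, let $X^{\an}\cong\Gamma\backslash\Omega$. Then $\Gamma$ is an infinite linear quotient of $\pi_1(X^{\an})$. If the real rank is one, the domain is a ball, and we apply Theorem \ref{ball}. Otherwise we choose a datum of Hodge type with the same adjoint datum. Then $X$ and a suitable component for this datum have a common finite \'etale covering. By \eqref{index}, Proposition \ref{higher} applies to this covering.
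\end{proof}

\section{Conventions about coverings of analytic spaces}\label{s:cov}

A \emph{covering}, without further qualification, is a covering of the underlying topological space. A \emph{Galois covering} is a torsor under a discrete group; it need not be connected. A smooth analytic space is locally contractible \cite{Be}. So for a smooth connected projective variety $X$ over $C$ the universal covering of $X^{\an}$ exists, and $\pi_1(X^{\an})$ is finitely generated. Finite coverings are finite \'etale, and they split over every point.

Let $X'\to X$ be finite \'etale, with $X'$ connected. Then
\begin{equation}\label{index}
\text{the image of }\pi_1(X'^{\an})\to\pi_1(X^{\an})\text{ has finite index.}
\end{equation}
Indeed, $X'^{\an}$ maps to the connected covering of $X^{\an}$ defined by this subgroup. Its image is open and compact, so that covering is finite.

For compact Hausdorff spaces we use two standard facts. A section of a covering over a closed subset extends to a neighbourhood. Galois coverings of a projective limit, and their sections, come from a finite stage.

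\begin{proposition}\label{lefschetz}
Let $X$ be a smooth connected projective variety over $C$ of dimension at least $2$, and let $H$ be a smooth hyperplane section. Then $\pi_1(H^{\an})\to\pi_1(X^{\an})$ is surjective.
\end{proposition}

The \'etale Lefschetz theorem gives this only after profinite completion. We first prove a lemma on schemes.

\begin{lemma}\label{family}
Let $S$ be a connected scheme of finite type over $k$. Let $\mathcal H\to S$ be proper and flat, with geometrically reduced and connected fibers and with a section. Let $P\to\mathcal H$ be a Zariski locally trivial torsor under a discrete group $\Delta$, trivialized along the section. Then the monodromy group $\Delta_s\subset\Delta$ of $P$ on the fiber over $s\in S$ does not depend on $s$. It equals the monodromy group on $\mathcal H$.
\end{lemma}

\begin{proof}
By the monodromy group we mean the stabilizer of the connected component through the base point. It does not change under extension of the residue field, because this component has a rational point.

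For the first assertion we may replace $S$ by the spectrum of a complete discrete valuation ring. Since the special fiber is reduced, $\CO_{\mathcal H}$ is integrally closed in the structure sheaf of the generic fiber. So $P$ and its generic fiber have the same connected components, and the monodromy group on the generic fiber equals that on $\mathcal H$. On the other hand, let $s$ be the closed point. The sheaf $\Delta_s\backslash P$ has a section through the base point over $\mathcal H_s$. By proper base change this section extends to $\mathcal H$. Hence $\Delta_s$ also equals the monodromy group on $\mathcal H$.

For general $S$, proper base change gives sections of $\Delta_s\backslash P$ through the base point, \'etale locally on $S$. They are unique and therefore glue. This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lefschetz}]
Let $Y$ be the universal covering of $X^{\an}$, and let $\Delta$ be its group. We choose a pencil $(H_t)$ with $H_0=H$ and with smooth base locus. Let $\mathcal H\to B^\circ\subset\BP^1$ be the family of its smooth members. A point of the base locus gives a section, and we trivialize $Y$ along it. For $t\in B^\circ(C)$ let $\Delta_t$ be the monodromy group of $Y$ on $H_t^{\an}$.

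Let $B\subset B^{\circ,\an}$ be a connected affinoid containing $0$. The covering $Y$ is trivial on the members of a finite affinoid cover of $\mathcal H_B$. We choose a formal model on which this cover comes from a Zariski cover, and apply the reduced fiber theorem \cite[Thm.~2.1]{BLR}. It gives finitely many connected quasi-compact spaces $B_i$, quasi-\'etale over $B$ and covering it, together with proper flat formal models $\mathfrak H_i\to\mathfrak B_i$ of $\mathcal H_{B_i}\to B_i$ which have geometrically reduced fibers and dominate the chosen model. We may assume that the section extends and that $\mathfrak B_i$ has reduced special fiber.

On a flat formal scheme over $O_C$ with reduced special fiber, idempotents of the generic fiber extend. So $Y$ comes from a Zariski locally trivial torsor on $\mathfrak H_i$. For the same reason, the monodromy groups on $\mathcal H_{B_i}$ and on its fibers over $C$-points can be computed on the special fibers. By Lemma \ref{family}, $\Delta_t$ is constant on $B_i(C)$ and equals the monodromy group on $\mathcal H_{B_i}$.

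The images of the $B_i$ form an admissible cover of the connected space $B$. Hence $\Delta_t=\Delta_0$ for all $t\in B(C)$, and $\Delta_0\backslash Y$ has a unique section through the base point over each $\mathcal H_{B_i}$. These sections descend to $\mathcal H_B$. Letting $B$ grow, we obtain a section over $\mathcal H^{\an}$, and so over a dense Zariski open subset of $X$. But $\Delta_0\backslash Y$ is smooth and connected, so it remains connected over such a subset. We conclude that $\Delta_0=\Delta$.
\end{proof}

\begin{lemma}\label{disc}
Let $D$ be a closed disc over $C$ with radius in $|C^\times|$. Let $D'\to D$ be a connected finite \'etale covering whose monodromy group is a $p$-group. Then $D'$ has exactly one point over the Gauss point of $D$, and $D'$ is simply connected.
\end{lemma}

\begin{proof}
For the first assertion we may assume that $D'\to D$ is Galois. Suppose that a decomposition group over the Gauss point is a proper subgroup. Then it lies in a normal subgroup of index $p$. We obtain a nontrivial cyclic \'etale covering of $D$ which splits over the Gauss point. It is defined, with this property, over a finite extension $L$ of $\BQ_p$. The normalization of $O_L\langle u\rangle$ in it is \'etale in codimension one, and hence \'etale by purity. Its special fiber is an \'etale covering of the affine line which splits generically. So it splits, which is a contradiction.

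Suppose that $D'$ contains a loop. Choose a point $z$ of the loop whose image in $D$ has minimal radius. Since $D'\to D$ is finite, both branches of the loop at $z$ lie over the path from this image to the Gauss point of $D$. So for a slightly larger closed disc, one connected component of its preimage has two points over its Gauss point. This contradicts the first assertion, applied to that disc. Hence $D'$ is a tree.
\end{proof}

\begin{thebibliography}{DHKZ}
\bibitem[Be]{Be} V. Berkovich, \textit{Smooth $p$-adic analytic spaces are locally contractible}, Invent. Math. \textbf{137} (1999), 1--84.
\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert, M. Raynaud, \textit{Formal and rigid geometry IV. The reduced fibre theorem}, Invent. Math. \textbf{119} (1995), 361--398.
\bibitem[BZ]{BZ} J.-F. Boutot, Th. Zink, \textit{On the $p$-adic uniformization of quaternionic Shimura curves}, arXiv preprint, December 2022.
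\bibitem[CS]{CS} A. Caraiani, P. Scholze, \textit{On the generic part of the cohomology of compact unitary Shimura varieties}, Ann. of Math. \textbf{186} (2017), 649--766.
\bibitem[Cha]{Chai} C.-L. Chai, \textit{Monodromy of Hecke-invariant subvarieties}, Pure Appl. Math. Q. \textbf{1} (2005), 291--303.
\bibitem[Ch]{Ch} I. V. Cherednik, \textit{Uniformization of algebraic curves by discrete arithmetic subgroups of $\mathrm{PGL}_2(k_w)$ with compact quotient spaces}, Mat. Sb. \textbf{100} (1976), 59--88.
\bibitem[DHKZ]{DHKZ} P. Daniels, P. van Hoften, D. Kim, M. Zhang, \textit{Igusa stacks and the cohomology of Shimura varieties}, arXiv:2408.01348.
\bibitem[De]{De} P. Deligne, \textit{La conjecture de Weil II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.
\bibitem[Dr]{Dr} V. G. Drinfeld, \textit{Coverings of $p$-adic symmetric domains}, Funkcional. Anal. i Prilo\v zen. \textbf{10} (1976), 29--40.
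\bibitem[HX]{HX} P. van Hoften, L. X. Xiao, \textit{Monodromy and irreducibility of Igusa varieties}, Amer. J. Math. \textbf{147} (2025).
\bibitem[KMS]{KMS} M. Kisin, K. Madapusi Pera, S. W. Shin, \textit{Honda--Tate theory for Shimura varieties}, Duke Math. J. \textbf{171} (2022), 1559--1614.
\bibitem[Ko1]{Ko1} R. Kottwitz, \textit{Points on some Shimura varieties over finite fields}, J. Amer. Math. Soc. \textbf{5} (1992), 373--444.
\bibitem[Ko2]{Ko2} R. Kottwitz, \textit{Isocrystals with additional structure II}, Compositio Math. \textbf{109} (1997), 255--339.
\bibitem[KS]{KS} A. Kret, S. W. Shin, \textit{$H^0$ of Igusa varieties via automorphic forms}, J. \'Ec. polytech. Math. \textbf{10} (2023).
\bibitem[MP]{MP} K. Madapusi Pera, \textit{Toroidal compactifications of integral models of Shimura varieties of Hodge type}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{52} (2019), 393--514.
\bibitem[Ma]{Ma} G. A. Margulis, \textit{Discrete subgroups of semisimple Lie groups}, Springer, 1991.
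\bibitem[Oo]{Oo} F. Oort, \textit{Foliations in moduli spaces of abelian varieties}, J. Amer. Math. Soc. \textbf{17} (2004), 267--296.
\bibitem[Pa]{Pa} S. Payne, \textit{Topology of nonarchimedean analytic spaces and relations to complex algebraic geometry}, Bull. Amer. Math. Soc. \textbf{52} (2015), 223--247.
\bibitem[Ra]{Ra} M. Rapoport, \textit{Accessible and weakly accessible period domains}, appendix to P. Scholze, \textit{On the $p$-adic cohomology of the Lubin--Tate tower}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{51} (2018), 811--863.
\bibitem[RZ]{RZ} M. Rapoport, Th. Zink, \textit{Period spaces for $p$-divisible groups}, Ann. of Math. Studies \textbf{141}, Princeton, 1996.
\bibitem[Ray]{Ray} M. Raynaud, \textit{$p$-groupes et r\'eduction semi-stable des courbes}, The Grothendieck Festschrift III, Birkh\"auser, 1990, 179--197.
\bibitem[Sch]{Sch} P. Scholze, \textit{On torsion in the cohomology of locally symmetric varieties}, Ann. of Math. \textbf{182} (2015), 945--1066; numbering as in arXiv:1306.2070.
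\bibitem[SW]{SW} P. Scholze, J. Weinstein, \textit{Moduli of $p$-divisible groups}, Camb. J. Math. \textbf{1} (2013), 145--237.
\bibitem[ShW]{ShW} X. Shen, P. Wu, \textit{On $p$-adic uniformization of Shimura varieties}, arXiv:2611.40550.
\bibitem[V]{V} Y. Varshavsky, \textit{$p$-adic uniformization of unitary Shimura varieties}, Publ. Math. IH\'ES \textbf{87} (1998), 57--119; \textit{II}, J. Differential Geom. \textbf{49} (1998), 75--113.
\bibitem[W]{W} J. Witaszek, \textit{Keel's base point free theorem and quotients in mixed characteristic}, Ann. of Math. \textbf{195} (2022), 655--705.
\end{thebibliography}
\end{document}
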